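# Ghost Parameters and the Completeness of Refinement Types for Higher-Order Probabilistic Programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Refinement types reduce the verification of higher-order programs to first-order constraint solving. For non-probabilistic integer programs, this reduction loses nothing once ghost parameters are inserted. Kura and Unno conjectured the same for their type system for probabilistic programs. We settle this conjecture. It is true for discrete distributions, with one integer ghost parameter and affine ghost arguments. It is false for continuous distributions whenever ghost arguments are computed by piecewise analytic operations: a first-order recursive program of expected cost 2 has no derivable finite bound, for any predicates and any number of ghost parameters. We then characterise the complete languages of ghost arguments. They are exactly those that can store arbitrarily many samples in a fixed number of reals, almost surely without loss. One Borel pairing function suffices, and it gives relative completeness in Cook's sense at all orders. Finally, we give a sound and complete system for lower bounds on least fixed points. In contrast to upper bounds, every strict lower bound is derivable with affine ghost arguments.

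## 1 Introduction

The invariants of higher-order probabilistic programs speak about functions and distributions, whereas constraint solvers handle numbers. Kura and Unno [KU24] bridge this gap in two steps. A continuation-passing style (CPS) transformation [ABD21, Kur23] turns a program into a term of a quantitative higher-order fixed point logic (HFL), whose value is an expected cost or a weakest pre-expectation. A refinement type system then bounds this value, using predicates over numeric variables.

Such predicates cannot refer to function arguments. The usual remedy is to insert *ghost parameters*, which are extra numeric arguments that describe the function arguments and do not affect the result. Unno, Terauchi and Kobayashi [UTK13] proved that this remedy is relatively complete for non-probabilistic integer programs. Kura and Unno conjecture a probabilistic counterpart [KU24, Section 6.4]. They also leave open how to derive lower bounds on least fixed points.

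In this paper, we answer both questions. The conjecture does not specify which operations may compute ghost arguments, so we decide it for every choice of Borel operations that includes the affine ones (Theorem 3.6). The main cases are as follows.

| Sampling | Ghost arguments | Upper bounds | Lower bounds |
|---|---|---|---|
| discrete | affine | complete | complete |
| continuous | piecewise analytic | **incomplete** | complete for strict bounds |
| continuous | affine, plus one Borel pairing function | complete | complete |

### 1.1 Why Continuous Distributions Are Different

**Example 1.1 (comparing random keys).** Consider the program

$$\mathbf{let\ rec}\ \mathrm{keys}() = \mathbf{uniform}\ \oplus_{1/2}\ \big(y\leftarrow\mathbf{uniform};\ z\leftarrow\mathrm{keys}();\ \mathrm{compare}(y,z);\ z\big)\ \ \mathbf{in}\ \ \mathrm{keys}().$$

Here $\mathrm{compare}$ reads two reals bit by bit until they differ, at unit cost per bit. The program leaves one key on the stack on average, and a comparison costs 2 on average. Its expected cost is therefore 2.

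After the CPS transformation, the keys on the stack are hidden in a continuation. The type of this continuation sees them only through a fixed number $d$ of ghost parameters. Suppose that there are more than $d$ keys and that ghost arguments are computed by arithmetic. Then one key can be moved through an interval, with the others adjusted, without changing the ghost values. The type must cover all of these stacks, including those in which the moved key equals $z$. We show that this forces the bound $\infty$. ∎

Over the integers, this problem disappears because polynomial pairing functions exist. Over the reals, dimension is an obstruction.

### 1.2 Key Ideas of the Positive Results

**Logs.** Our ghost parameters record the sequence of calls and samples made so far. Closures can be recovered from this log inside the predicates. Recording a call is an affine operation, so samples are the only difficulty.

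**Weighted lower bounds.** We pair a lower bound $\ell$ with a weight $w$, which must contract at each recursive call. The soundness proof interprets the pair by $\ell\le(1-t)v+tw$, where $v$ is the true value and $t\in(0,1]$ serves as a step index.

### 1.3 Summary of Contributions

- We characterise the ghost languages that are complete for upper bounds, and give one program that tests for completeness (Theorem 3.6).
- We refute the conjecture for piecewise analytic ghost arguments, both for expected costs and for probabilities (Theorem 3.7).
- We prove the conjecture for discrete distributions, and for continuous distributions once a pairing function is added (Theorem 3.8).
- We give a sound and complete system for lower bounds, covering higher-order functions, continuous distributions and binary nondeterminism (Theorems 6.1 and 6.3).

### 1.4 Organization of the Paper

Section 2 presents the logic. Section 3 presents the type system and states the main theorems. Section 4 proves the negative results and Section 5 the positive ones. Section 6 treats lower bounds. Section 7 discusses related work, and Section 8 concludes.

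## 2 A Quantitative Higher-Order Fixed Point Logic

### 2.1 Syntax

We use the uncurried core of $\lambda_{\mathrm{HFL}}$ [KU24], and regard integers as reals. Function types have the form $\tau=(\mathbf{real}^m,\tau_1,\dots,\tau_n)\to\mathbf{Prop}$. Real expressions $e$, function terms $V$, and terms $M,N$ of type $\mathbf{Prop}$ are given by

$$
\begin{aligned}
e&::=x\mid \mathrm{op}(\bar e) \qquad\qquad V::=f\mid \mathbf{fix}\,f(\bar x;\bar g).\,M\\
M,N&::=[e]\mid M\diamond N\mid \mathbf{if}\ e\ge0\ \mathbf{then}\ M\ \mathbf{else}\ N\mid \textstyle\int y.\,M\mid V(\bar e;\bar V),
\end{aligned}
$$

where $\diamond\in\{+,\cdot,\max,\min\}$. The operators $\mathrm{op}$ are Borel functions, and include the rational constants, addition, multiplication and floor. Real arguments precede the semicolon and function arguments follow it. Terms are simply typed.

We call a $\mathbf{fix}$ term an *abstraction*, and write it with $\lambda$ if $f$ does not occur in $M$. We omit the brackets around non-negative expressions. A *program* is a term of type $\mathbf{Prop}$ whose free variables are all real. These variables are its *inputs*. A program is *discrete* if it contains no $\int$.

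### 2.2 Denotational Semantics

As in [KU24], terms are interpreted in $\omega$-quasi-Borel spaces [VKS19]. The type $\mathbf{Prop}$ denotes $[0,\infty]$, with $0\cdot\infty=0$. The term $[e]$ denotes $\max(e,0)$, and $\int y.\,M$ denotes the Lebesgue integral over $[0,1]$. The operators $\max$ and $\min$ model nondeterminism.

We use two properties of this model. First, $\mathbf{fix}$ denotes the least fixed point, which is the supremum of the Kleene chain. Second, morphisms $\mathbb R^k\to[0,\infty]$ are Borel. Hence values built from terms depend in a Borel way on their real parameters.

### 2.3 Two Programs

Both of our counterexamples have the form

$$\Big(\mathbf{fix}\ \mathit{loop}(;\bar g).\ \ q\cdot C+(1-q)\cdot\textstyle\int y.\ \mathit{loop}(;\bar V)\Big)(;\bar V_0),\tag{1}$$

where $\mathit{loop}$ does not occur in $C$ or $\bar V$.

**Example 2.1 (Keys).** The CPS form of Example 1.1 has $q=1/2$ and one function parameter $k$. It has $C=\int z.\,k(z)$, $V_0=\lambda z.\,0$ and

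$$V=\lambda z.\ \big(\mathbf{fix}\ \mathit{cmp}(a,b).\ 1+\mathbf{if}\ \lfloor2a\rfloor=\lfloor2b\rfloor\ \mathbf{then}\ \mathit{cmp}(2a-\lfloor2a\rfloor,\,2b-\lfloor2b\rfloor)\ \mathbf{else}\ k(z)\big)(y,z).$$

Let $c(y,z)$ be the position of the first bit in which $y$ and $z$ differ, with $c(z,z)=\infty$. After samples $y_1,\dots,y_n$, the parameter $k$ denotes $z\mapsto\sum_i c(y_i,z)$. Since $\iint c=2$, the value of Keys is $\sum_n2^{-n-1}\cdot2n=2$. ∎

**Example 2.2 (Poly).** This program has an input $q\in(0,1)$. It builds two copies $g_1,g_2$ of a random polynomial and fails if they disagree at a random point. For $i=1,2$, put

$$
\begin{aligned}
V_{0,i}&=\lambda(x;k).\,k(0), \qquad V_i=\lambda(x;k).\ g_i(x;\lambda r.\,k(y+x\cdot r)),\\
C&=\textstyle\int x.\ g_1\big(x;\lambda a.\ g_2(x;\lambda b.\ \mathbf{if}\ a=b\ \mathbf{then}\ 0\ \mathbf{else}\ 1)\big).
\end{aligned}
$$

After samples $\bar y=(y_1,\dots,y_n)$, both parameters denote $(x,k)\mapsto k(P_{\bar y}(x))$, where $P_{\bar y}(x)=y_n+y_{n-1}x+\dots+y_1x^{n-1}$. No run fails, and the value of Poly is 0. ∎

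## 3 Refinement Types with Ghost Parameters

### 3.1 Refinement Types and Typing Rules

Refinement types have the form

$$T::=(\bar x\mid\varphi;\ \bar T)\to\rho .$$

The precondition $\varphi$ is a predicate on $\bar x$ and the other real variables in scope. The types $\bar T$ may depend on these variables. The result predicate $\rho$ may also mention the result $v\in[0,\infty]$.

Predicates never mention function variables. This is the restriction made by the type checking algorithm of [KU24], and it is what makes the constraints first-order. Otherwise we allow *arbitrary* sets as predicates, so our negative results hold for every assertion language. We return to definability in Section 5.5.

A context $\Gamma$ lists real variables, assumptions on them, and bindings $f:T$. We write $\Gamma\models\psi$ if the assumptions imply $\psi$. The following are the rules of [KU24], specialised to our syntax.

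- **(Const)** $\Gamma\vdash[e]:(v=[e])$.
- **(Op)** If $\Gamma\vdash M:\rho_1$, $\Gamma\vdash N:\rho_2$ and $\Gamma\models\forall v_1v_2.\ \rho_1(v_1)\wedge\rho_2(v_2)\Rightarrow\rho(v_1\diamond v_2)$, then $\Gamma\vdash M\diamond N:\rho$.
- **(If)** If $\Gamma,e\ge0\vdash M:\rho$ and $\Gamma,e<0\vdash N:\rho$, then the conditional has predicate $\rho$.
- **(Unif)** If $\Gamma,y,0\le y\le1\vdash M:(v\le u)$ with $u$ Borel, then $\Gamma\vdash\int y.\,M:(v\le\int_0^1u\,dy)$.
- **(Var)** $\Gamma\vdash f:\Gamma(f)$.
- **(App)** If $\Gamma\vdash V:(\bar x\mid\varphi;\bar T)\to\rho$, $\Gamma\models\varphi[\bar e/\bar x]$ and $\Gamma\vdash V_i:T_i[\bar e/\bar x]$ for all $i$, then $\Gamma\vdash V(\bar e;\bar V):\rho[\bar e/\bar x]$.
- **(Fix)** Let $T=(\bar x\mid\varphi;\bar T)\to\rho$. If $\Gamma,f:T,\bar x,\varphi,\bar g:\bar T\vdash M:\rho$ and $\rho$ is admissible, then $\Gamma\vdash\mathbf{fix}\,f(\bar x;\bar g).\,M:T$.
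- **(Sub)** A result predicate may be weakened under $\Gamma$, and a function type may be replaced by a supertype.

Here $\rho$ is *admissible* if it holds of $v=0$ and is closed under suprema of increasing sequences in $v$. For example, $v\le u$ is admissible. Admissibility is not required for a $\lambda$-abstraction. We have $(\bar x\mid\varphi;\bar T)\to\rho\ <:\ (\bar x\mid\varphi';\bar T')\to\rho'$ if, under $\Gamma,\bar x,\varphi'$, the predicate $\varphi$ holds, $T_i'<:T_i$ for all $i$, and $\rho$ implies $\rho'$.

A function *belongs to* $(\bar x\mid\varphi;\bar T)\to\rho$ if its result satisfies $\rho$ whenever its real arguments satisfy $\varphi$ and its function arguments belong to $\bar T$. An environment *satisfies* $\Gamma$ if the assumptions hold and each function belongs to its type.

**Theorem 3.1 (soundness, from [KU24, Section 4]).** *Subtyping implies inclusion. In every environment satisfying $\Gamma$, if $\Gamma\vdash M:\rho$ then the value of $M$ satisfies $\rho$, and if $\Gamma\vdash V:T$ then the value of $V$ belongs to $T$.*

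### 3.2 Ghost Parameters

**Definition 3.2.** A *ghost language* is a class $\mathcal G$ of Borel functions $\mathbb R^k\to\mathbb R$, $k\ge0$, that contains the rational affine functions and is closed under composition.

A *$\mathcal G$-annotation* of a program adds real *ghost* positions to function types, and correspondingly adds parameters to abstractions and arguments to applications. Each ghost argument is a function in $\mathcal G$ of the real variables in scope. Ghost parameters occur only in ghost arguments.

The language $\mathcal G$ is *complete* if the following holds for every program $M$ with inputs $\bar x$. Whenever $\varphi$ implies $[\![M]\!]\le u$, some $\mathcal G$-annotation $M'$ satisfies $\bar x,\varphi\vdash M':(v\le u)$.

Ghost parameters of type $\mathbf{Prop}$, as used in [KU24], are covered by representing an element of $[0,\infty]$ by a real and a flag.

**Lemma 3.3 (erasure).** *Annotation does not change the value of a term.*

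*Proof.* Put $F'\sim F$ if $F'(\bar p,\bar r,\bar H')=F(\bar r,\bar H)$ for all ghost values $\bar p$, all reals $\bar r$ and all $\bar H'\sim\bar H$. This relation holds between the least elements and is closed under suprema of chains. By induction on terms, an annotated term and its original therefore have equal or related values in related environments. ∎

**Definition 3.4.** An *accumulator* consists of $\bar p_0\in\mathbb R^d$ and a Borel map $\sigma:\mathbb R^{d+1}\to\mathbb R^d$. Its *iterates* are $G_0=\bar p_0$ and $G_{n+1}(\bar y,y)=\sigma(G_n(\bar y),y)$. Its *collision sets* are

$$\mathrm{Col}_n=\{\bar y\in[0,1]^n\mid G_n(\bar y')=G_n(\bar y)\text{ for some }\bar y'\in[0,1]^n,\ \bar y'\ne\bar y\}.$$

It is *lossless* if every $\mathrm{Col}_n$ is Lebesgue null.

Collision sets are projections of Borel sets, so they are Lebesgue measurable [Kec95, 21.10].

Any Borel injection $\mathbb R^2\to\mathbb R$ gives a lossless accumulator, with $\bar p_0=0$. We fix one such injection, $\mathrm{pair}$. It maps both arguments into $(0,1)$ by a semialgebraic bijection and interleaves their binary digits.

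**Definition 3.5.** A *basic set* is a subset of an open set $O\subseteq\mathbb R^k$ defined by finitely many conditions $\phi>0$ or $\phi\ge0$, with $\phi$ analytic on $O$. A function on $\mathbb R^k$ is *piecewise analytic* if $\mathbb R^k$ is covered by countably many basic sets, on each of which the function agrees with a function analytic on the corresponding $O$.

This notion follows [LYRY20, HLMS23]. It includes arithmetic, comparisons, floor, $\exp$, $\log$ and $\sin$, with default values where needed. It is closed under tupling and composition, because intersections and analytic preimages of basic sets are basic.

### 3.3 Main Results

**Theorem 3.6 (characterisation).** *For a ghost language $\mathcal G$, the following are equivalent.*

1. *$\mathcal G$ is complete.*
2. *Some $\mathcal G$-annotation of Poly has the predicate $v\le0$ under the assumption $q=1/2$.*
3. *There is a lossless accumulator whose components belong to $\mathcal G$.*

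**Theorem 3.7 (incompleteness).** *Let ghost arguments be piecewise analytic.*

1. *No annotation of Keys has a derivable finite upper bound, although its value is 2.*
2. *If an annotation of Poly gives $\mathit{loop}$ $d$ ghost parameters, every derivable upper bound at $q\in(0,1)$ is at least $(1-q)^{d+1}$. Thus no constant bound below 1 is derivable for all $q\in(0,1)$, although the value is 0.*

**Theorem 3.8 (completeness).** *Every program has an annotation for which all true upper bounds are derivable, of the following form.*

1. *If the program is discrete, each abstraction has one integer ghost parameter, and ghost arguments are affine.*
2. *In general, each abstraction has two ghost parameters, and ghost arguments are built from affine functions and $\mathrm{pair}$.*

*Suppose moreover that the program's operators and the specification are first-order definable in $\mathcal R=(\mathbb R,+,\cdot,<,\mathbb Z)$. Then so are all predicates in the derivation.*

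The last statement is relative completeness in Cook's sense [Coo78], with the first-order theory of the reals and integers as the oracle.

## 4 What Ghost Parameters Cannot Prove

### 4.1 Mixing Arguments That Have the Same Ghost Values

Fix an annotation of a program of the form (1) and a derivation of $v\le u$ for it. Fix also an input that satisfies the assumptions of the derivation and has $0<q<1$.

Let $\bar p$ be the $d$ ghost parameters of $\mathit{loop}$. The ghost arguments $\bar p_0$ of the initial call and $\sigma(\bar p,y)$ of the recursive call form an accumulator, with iterates $G_n$. Let $F_i(\bar y)$ be the value of the $i$-th function argument after the samples $\bar y$. Thus $F_i()$ is the value of the annotated $V_{0,i}$. For $\bar y\in[0,1]^n$, $F_i(\bar y,y)$ is the value of the annotated $V_i$ at $\bar p=G_n(\bar y)$, $\bar g=\bar F(\bar y)$ and $y$.

Let $T=(\bar p\mid\varphi;\bar S)\to\rho$ be the type that (Fix) assigns to $\mathit{loop}$, and let $\Delta$ be the context of its body. By soundness, the value $\Lambda$ of the abstraction belongs to $T$. For a subterm $P$ of the body, let $\rho_P$ be its predicate after all uses of (Sub).

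Consider either call of $\mathit{loop}$. Its head receives $T$ from (Fix) or (Var), and then possibly supertypes of $T$. So (App) and soundness give the following in every environment satisfying the context of the call.

- **(I1)** The ghost arguments satisfy $\varphi$, and the function arguments belong to $\bar S$ at these ghost arguments.
- **(I2)** The predicate $\rho$, at these ghost arguments, implies the predicate of the call.

**Lemma 4.1 (mixing).** *For each function parameter $g_i$, choose $\bar y^i\in[0,1]^n$, so that all $\bar y^i$ have the same image $\bar p$ under $G_n$. Then the environment with ghost values $\bar p$, $\mathit{loop}\mapsto\Lambda$ and $g_i\mapsto F_i(\bar y^i)$ satisfies $\Delta$.*

*Proof.* We first show, for every $\bar y\in[0,1]^n$, that $\varphi$ holds at $G_n(\bar y)$ and that each $F_i(\bar y)$ belongs to $S_i$ at $G_n(\bar y)$. For $n=0$, this is (I1) for the initial call. If it holds for $\bar y$, the corresponding environment satisfies $\Delta$. Then (I1) for the recursive call gives it for $(\bar y,y)$, for every $y\in[0,1]$.

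The lemma follows because $S_i$ depends only on $\bar p$ and the fixed input. ∎

The next two properties follow from (Op), (Unif) and (Sub). They hold at every valuation satisfying the assumptions in scope.

- **(P1)** If $\rho_P(v)$ and $\rho_Q(v')$, then $\rho_{P\diamond Q}(v\diamond v')$.
- **(P2)** If $\alpha:[0,1]\to[0,\infty]$ is Borel and $\rho_P(y,\alpha(y))$ for all $y\in[0,1]$, then $\rho_{\int y.P}(\int_0^1\alpha)$.

**Lemma 4.2 (propagation).** *Let $\alpha_n:[0,1]^n\to[0,\infty]$ be Borel functions such that $\rho_C(G_n(\bar y),\alpha_n(\bar y))$ holds for all $n$ and $\bar y$. Then*

$$u\ \ge\ \sum_{n\ge0}q(1-q)^n\int_{[0,1]^n}\alpha_n .$$

*Proof.* Fix $N$. Define Borel functions by $\beta_N(\bar y)=\Lambda(G_N(\bar y),\bar F(\bar y))$ and, for $n<N$,

$$\beta_n(\bar y)=q\,\alpha_n(\bar y)+(1-q)\int_0^1\beta_{n+1}(\bar y,y)\,dy .$$

We show $\rho(G_n(\bar y),\beta_n(\bar y))$ by downward induction on $n$. For $n=N$, this follows from Lemma 4.1, since $\Lambda$ belongs to $T$. Let $n<N$. By (I2) and the induction hypothesis, $\beta_{n+1}(\bar y,y)$ satisfies the predicate of the recursive call at $(G_n(\bar y),y)$, for every $y\in[0,1]$. The constants $q$ and $1-q$ satisfy their predicates. By (P2) and (P1), $\beta_n(\bar y)$ satisfies the predicate of the body, which is $\rho$.

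Now (I2) for the initial call gives $u\ge\beta_0$. By Tonelli's theorem, $\beta_0$ is at least the sum of the first $N$ terms of the series. Let $N\to\infty$. ∎

**Corollary 4.3.** *For Poly, $u\ge\sum_n q(1-q)^n\,\mathrm{Leb}(\mathrm{Col}_n)$.*

*Proof.* Let $\bar y\in\mathrm{Col}_n$ collide with $\bar y'$. By Lemma 4.1, we may evaluate $C$ with $g_1=F_1(\bar y)$ and $g_2=F_2(\bar y')$. The polynomials $P_{\bar y}$ and $P_{\bar y'}$ are distinct, so they agree at finitely many points. By erasure, the value of $C$ is 1, and soundness gives $\rho_C(G_n(\bar y),1)$.

The unmixed environment gives $\rho_C(G_n(\bar y),0)$ for every $\bar y$. Apply Lemma 4.2, taking for $\alpha_n$ the indicator of a Borel subset of $\mathrm{Col}_n$ of the same measure. ∎

This proves (2)⇒(3) in Theorem 3.6. At $q=1/2$, the components of the accumulator belong to $\mathcal G$, and $u=0$ forces all collision sets to be null. The implication (1)⇒(2) is immediate.

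### 4.2 Piecewise Analytic Ghost Arguments

**Lemma 4.4.** *Let $G:\mathbb R^n\to\mathbb R^d$ be piecewise analytic, with $n>d$. For almost every point of $(0,1)^n$, there are an open neighbourhood $W\subseteq(0,1)^n$, an index $i$ and a non-empty open interval $I$ such that*

$$\forall\bar y\in W\ \ \forall z\in I\ \ \exists\bar y'\in W.\quad G(\bar y')=G(\bar y)\ \text{ and }\ y_i'=z .$$

*Proof.* An analytic function on a connected open set is either identically zero or has a null zero set. Apply this to the functions defining a basic set, on each component of their domain. It shows that almost every point of a basic set is interior to it. Hence $G$ is analytic near almost every point. Applying the same fact to the minors of $DG$ shows that $DG$ has constant rank $r\le d$ near almost every point.

At such a point, choose an invertible $r\times r$ minor of $DG$. Since $r<n$, some column $i$ is not used. Let $\Theta(\bar y)$ list the $r$ components of $G(\bar y)$ in the chosen rows, followed by the coordinates $y_j$ in the unused columns. By the inverse function theorem, $\Theta$ is a diffeomorphism from a small neighbourhood $W$ onto an open box.

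The map $G\circ\Theta^{-1}$ has rank $r$, and $r$ of its components are the first $r$ coordinates. Its derivatives in the other coordinates therefore vanish, so it is independent of them. Let $I$ be the side of the box corresponding to $y_i$. To obtain $\bar y'$, replace that coordinate of $\Theta(\bar y)$ by $z$ and apply $\Theta^{-1}$. ∎

*Proof of Theorem 3.7.* All iterates $G_n$ are piecewise analytic.

(1) Let $n=d+1$, and take $W$, $i$ and $I$ from Lemma 4.4. Let $\bar y'\in[0,1]^n$ and $z\in[0,1]$. By Lemma 4.1, soundness and erasure, the number $\sum_jc(y'_j,z)$ satisfies $\rho_{k(z)}$ at $(G_n(\bar y'),z)$.

Now fix $\bar y\in W$. For $z\in I$, choose $\bar y'$ with $G_n(\bar y')=G_n(\bar y)$ and $y_i'=z$. This shows that $\infty$ satisfies $\rho_{k(z)}$ at $(G_n(\bar y),z)$. Apply (P2) to the function that equals $\infty$ on $I$ and $\sum_jc(y_j,z)$ elsewhere. We obtain $\rho_C(G_n(\bar y),\infty)$.

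Let $\alpha_n$ be $\infty$ on $W$ and the actual value of $C$ elsewhere. For $m\ne n$, let $\alpha_m$ be the actual value of $C$. Since $W$ has positive measure, Lemma 4.2 gives $u=\infty$.

(2) Let $n>d$. In Lemma 4.4 we can choose $z\ne y_i$, so $\mathrm{Col}_n$ has measure 1. Corollary 4.3 gives $u\ge\sum_{n>d}q(1-q)^n=(1-q)^{d+1}$. ∎

## 5 What Ghost Parameters Can Prove

Fix a program $M_0$ with distinct bound variables. We identify subterms with their occurrences, and number the applications $1,\dots,J$. The constructions below depend on the inputs in a Borel way, and we suppress this dependence.

### 5.1 Configurations

A *store* for a subterm maps the real variables in scope to reals, and the function variables in scope to closures of the right type. A *closure* is a pair $(V,\theta)$ of an abstraction and a store for it. Closures are finite trees. For an abstraction $V$, write $\theta(V)=(V,\theta)$.

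A *configuration* is a pair $(P,\theta)$ of a subterm of type $\mathbf{Prop}$ and a store for it. Configurations form a countable disjoint union of Euclidean spaces. Let $s_0$ be the configuration given by $M_0$ and the inputs. For an application $a=V(\bar e;\bar V)$ with $\theta(V)=(\mathbf{fix}\,f(\bar x;\bar g).\,M,\ \theta')$, put

$$\mathrm{next}(a,\theta)=\big(M,\ \theta'[f\mapsto\theta(V),\ \bar x\mapsto\theta(\bar e),\ \bar g\mapsto\theta(\bar V)]\big).$$

Consider these equations for a Borel function $X$ from configurations to $[0,\infty]$:

$$
\begin{aligned}
X([e],\theta)&=[\theta(e)],\\
X(M\diamond N,\theta)&=X(M,\theta)\diamond X(N,\theta),\\
X(\mathbf{if}\ e\ge0\ \mathbf{then}\ M\ \mathbf{else}\ N,\theta)&=X(M,\theta)\text{ if }\theta(e)\ge0,\text{ and }X(N,\theta)\text{ otherwise},\\
X(\textstyle\int y.\,M,\theta)&=\textstyle\int_0^1X(M,\theta[y\mapsto r])\,dr,\\
X(a,\theta)&=X(\mathrm{next}(a,\theta)).
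\end{aligned}\tag{2}
$$

Put $E_j=0$ for integers $j\le0$. For $j\ge1$, define $E_j$ by the three middle equations of (2), together with

$$E_j([e],\theta)=\min([\theta(e)],j),\qquad E_j(a,\theta)=E_{j-1}(\mathrm{next}(a,\theta)).$$

**Lemma 5.1.** *The $E_j$ are bounded Borel functions, increasing in $j$. Their supremum $U$ solves (2), and $U(s_0)\le[\![M_0]\!]$.*

*Proof.* The first statement follows by induction on $j$ and then on the subterm. Monotone convergence, and continuity of $\diamond$ along increasing sequences, show that $U$ solves (2).

Interpreting each closure by its denotation assigns a value $D(s)$ to every configuration $s$. The function $D$ is Borel. It solves (2), with the last equation following from the fixed point property of $\mathbf{fix}$. The same induction gives $E_j\le D$, and $D(s_0)=[\![M_0]\!]$. ∎

### 5.2 Logs and Their Codings

A *body* is $M_0$ or the body of an abstraction. A subterm *belongs to* the innermost body containing it. Let $\bar y_P$ list the variables bound by $\int$ between that body and the subterm $P$.

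A *log* is a finite sequence of entries $(a,\bar r)$, where $a$ is an application and $\bar r\in[0,1]^{|\bar y_a|}$. We define *valid* logs and their configurations recursively. The empty log $\varepsilon$ is valid, with $\mathrm{cfg}(\varepsilon)=s_0$. Suppose that $\omega$ is valid, $\mathrm{cfg}(\omega)=(M,\theta)$, and $a$ belongs to $M$. Then $\omega'=\omega\cdot(a,\bar r)$ is valid, with

$$\mathrm{site}(\omega')=(a,\theta[\bar y_a\mapsto\bar r]),\qquad\mathrm{cfg}(\omega')=\mathrm{next}(\mathrm{site}(\omega')).$$

Validity ignores guards, so it depends only on the sequence of applications.

**Definition 5.2.** A *coding* consists of the following.

- A map $\kappa$ from logs to a fixed space $\mathbb R^m$, satisfying $\kappa(\omega\cdot(a,\bar r))=\mathrm{upd}_a(\kappa(\omega),\bar r)$ for Borel functions $\mathrm{upd}_a$.
- A prefix-closed Borel set of valid logs, called *recorded*, which contains $\varepsilon$. No other log may have the same code as a recorded log.

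The annotation $M_0^\kappa$ gives each abstraction $m$ ghost parameters. The *current ghost* of a subterm is the tuple of ghost parameters of the body to which it belongs, or $\kappa(\varepsilon)$ if that body is $M_0$. An application $a$ with current ghost $h$ receives the ghost arguments $\mathrm{upd}_a(h,\bar y_a)$.

Call a tuple $h$ *good* if it is the code of a recorded log, and write $\omega(h)$ for that log. A Borel injection has a Borel image and a Borel inverse [Kec95, 15.1–15.2]. So the good tuples form a Borel set, on which $h\mapsto\omega(h)$ is Borel. Uniqueness of codes and prefix closure give:

**(G)** If $h$ is the code of some log, $(a,\bar r)$ is an entry, and $h'=\mathrm{upd}_a(h,\bar r)$ is good, then $h$ is good and $\omega(h')=\omega(h)\cdot(a,\bar r)$.

### 5.3 From Labellings to Derivations

A *position* is a triple $(\omega,P,\bar r)$. Here $\omega$ is recorded with $\mathrm{cfg}(\omega)=(M,\theta)$, the subterm $P$ has type $\mathbf{Prop}$ and belongs to $M$, and $\bar r\in[0,1]^{|\bar y_P|}$. Its configuration is $(P,\theta[\bar y_P\mapsto\bar r])$.

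A *labelling* is a Borel function $b$ from positions to $[0,\infty]$. It is *consistent* if every position $(\omega,P,\bar r)$ satisfies the following.

- **(C1)** If $P$ is not an application, its label is at least the right-hand side of its equation in (2), evaluated on the labels of its immediate subterms.
- **(C2)** If $P$ is an application $a$, let $\omega'=\omega\cdot(a,\bar r)$. If $\omega'$ is recorded and $M'$ is the body in $\mathrm{cfg}(\omega')$, then $b(\omega',M',())\le b(\omega,a,\bar r)$. Otherwise $b(\omega,a,\bar r)=\infty$.

**Lemma 5.3.** *If $b$ is consistent, then $M_0^\kappa$ has the predicate $v\le b(\varepsilon,M_0,())$, under any assumption on the inputs.*

*Proof.* **Types.** Suppose that $h$ is good, $\omega(h)=\omega\cdot(a,\bar r)$ and $\mathrm{site}(\omega(h))=(V(\bar e;\bar V),\theta)$. Put

$$\mathrm{callee}(h)=\theta(V),\quad\mathrm{val}(h)=\theta(\bar e),\quad\mathrm{arg}_i(h)=\theta(V_i),\quad B(h)=b(\omega,a,\bar r).$$

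Where these clauses do not apply, let $B(h)=\infty$, and let $\mathrm{arg}_i(h)$ be a dummy value $\bot$ distinct from all closures.

Let $c$ be a function of the real variables in scope. Its values may be closures, $\bot$, or closures containing $\bot$. Let $\mathrm{Pre}(h,\bar x,c)$ state:

> $h$ is the code of a non-empty log, and if $h$ is good then $\mathrm{callee}(h)=c$ and $\mathrm{val}(h)=\bar x$.

By recursion on simple types, which we leave implicit, define

$$T(c)=\big(h,\bar x\mid\mathrm{Pre}(h,\bar x,c);\ T(\mathrm{arg}_1(h)),\dots,T(\mathrm{arg}_n(h))\big)\to(v\le B(h)),$$

with $h$ and $\bar x$ fresh. The function $c$ occurs only in the precondition, and $\mathrm{Pre}(h,\bar x,\bot)$ implies $\mathrm{Pre}(h,\bar x,c)$. Hence

$$T(c)<:T(c')\quad\text{whenever the context implies }c'=c\text{ or }c'=\bot.\tag{3}$$

**Contexts.** For each subterm $P$, define a symbolic store $\theta_P$ as a function of the real variables in scope. It maps each non-ghost real variable to itself. For an enclosing abstraction $V=\mathbf{fix}\,f(\bar x;\bar g).\,M$ with ghost parameters $h$, it maps $f$ to $(V,\theta_V)$ and $g_i$ to $\mathrm{arg}_i(h)$.

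The context $\Gamma_P$ contains the real variables in scope and gives each function variable $g$ the type $T(\theta_P(g))$. Its assumptions are the assumption on the inputs, the enclosing guards, $0\le y\le1$ for each enclosing $\int y$, and $\mathrm{Pre}(h,\bar x,(V,\theta_V))$ for each enclosing abstraction $V$.

Let $P$ have type $\mathbf{Prop}$ and current ghost $h$. Then $\Gamma_P$ implies:

**(H)** The tuple $h$ is the code of a log. If $h$ is good, then $(\omega(h),P,\bar y_P)$ is a position with configuration $(P,\theta_P)$.

This is immediate if $P$ belongs to $M_0$. Suppose that $P$ belongs to the body $M$ of $V$ and that $h$ is good. The precondition says that the site of $\omega(h)$ calls $(V,\theta_V)$ on $\bar x$ and the closures $\mathrm{arg}_i(h)$. By the definition of $\mathrm{next}$, we get $\mathrm{cfg}(\omega(h))=(M,\theta_M)$. This proves (H).

Put $b_P=b(\omega(h),P,\bar y_P)$ when this is defined, and $b_P=\infty$ otherwise. It is a Borel function of the real variables in scope.

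**Induction.** Writing $P^\kappa$ and $V^\kappa$ for annotated subterms, we prove

$$\Gamma_P\vdash P^\kappa:(v\le b_P)\qquad\text{and}\qquad\Gamma_V\vdash V^\kappa:T(\theta_V(V)).$$

For a constant, operator, conditional or integral, apply the corresponding rule and (Sub). The required inequality follows from (H) and (C1) if the current ghost is good. Otherwise it is trivial. For a variable, apply (Var).

For an abstraction with body $M$ and ghost parameters $h$, apply (Fix) with the type $T(\theta_V(V))$, whose result predicate is admissible. The context of the premise is $\Gamma_M$, so we need only $b_M\le B(h)$. This is (C2) if $h$ is good. Otherwise $B(h)=\infty$.

For an application $a=V(\bar e;\bar V)$ with current ghost $h$, let $h'=\mathrm{upd}_a(h,\bar y_a)$. By (H), $h'$ is the code of a non-empty log. There are two cases.

- If $h'$ is good, then (G) and (H) give $\mathrm{site}(\omega(h'))=(a,\theta_a)$. So $\mathrm{callee}(h')=\theta_a(V)$, $\mathrm{val}(h')=\bar e$, $\mathrm{arg}_i(h')=\theta_a(V_i)$ and $B(h')=b_a$.
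- If $h'$ is not good, then $\mathrm{arg}_i(h')=\bot$ and $B(h')=\infty$. Also $b_a=\infty$, by definition if $h$ is not good and by (C2) if it is.

Thus $\Gamma_a$ implies $\mathrm{Pre}(h',\bar e,\theta_a(V))$ and $B(h')=b_a$. By the induction hypothesis and (3), $V_i^\kappa$ has type $T(\mathrm{arg}_i(h'))$. Rule (App) completes the proof. ∎

### 5.4 Completeness from a Lossless Accumulator

*Proof of (3)⇒(1) in Theorem 3.6.* Choose Borel sets $Y_n\subseteq[0,1]^n\setminus\mathrm{Col}_n$ of measure 1. Let $Y_n'$ consist of those $\bar y\in Y_n$ such that, for every $k\ge1$, almost every extension of $\bar y$ by $k$ coordinates lies in $Y_{n+k}$. By Fubini's theorem, $Y'_n$ is Borel, $Y'_0$ contains the empty sequence, and almost every one-step extension of an element of $Y_n'$ lies in $Y_{n+1}'$.

Let $Z$ be the set of finite sequences all of whose prefixes lie in $\bigcup_nY_n'$. Then $Z$ is Borel and prefix-closed, and it avoids the collision sets. Almost every one-step extension of an element of $Z$ is in $Z$.

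Define $\mathrm{num}(\varepsilon)=0$ and $\mathrm{num}(\omega\cdot(a,\bar r))=J\cdot\mathrm{num}(\omega)+a$. This integer determines the sequence of applications in a log, and hence the number of samples. Let $\mathrm{smp}(\omega)$ be the concatenation of the samples. Put

$$\kappa(\omega)=\big(\mathrm{num}(\omega),\ G_n(\mathrm{smp}(\omega))\big),\qquad n=|\mathrm{smp}(\omega)|.$$

Record the valid logs with $\mathrm{smp}(\omega)\in Z$. Since $Z$ avoids the collision sets, this is a coding, and $M_0^\kappa$ is a $\mathcal G$-annotation.

Label a position $(\omega,P,\bar r)$ with configuration $s$ by $U(s)$ if $\mathrm{smp}(\omega)\,\bar r\in Z$, and by $\infty$ otherwise. Outside $Z$, condition (C1) is trivial. Inside $Z$, it follows from (2), because in the case of an integral almost every extension remains in $Z$. For (C2), the log $\omega\cdot(a,\bar r)$ is recorded exactly when $\mathrm{smp}(\omega)\,\bar r\in Z$. In that case, the two labels are equal by the last equation of (2).

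Lemma 5.3 now derives $v\le U(s_0)$. Since $U(s_0)\le[\![M_0]\!]$, rule (Sub) derives every true upper bound. ∎

For a discrete program, there are no samples and we can take $\kappa=\mathrm{num}$. For a general program, use the accumulator given by $\mathrm{pair}$. In both cases we can record every valid log. This proves parts (1) and (2) of Theorem 3.8.

Applying soundness and erasure to the derivation of $v\le U(s_0)$ gives $[\![M_0]\!]\le U(s_0)$. Together with Lemma 5.1, this yields

$$[\![M_0]\!]=\sup_jE_j(s_0).\tag{4}$$

### 5.5 Definability of the Predicates

We prove the last statement of Theorem 3.8. The structure $\mathcal R$ interprets second-order arithmetic. So logs, closures, configurations and countable sequences of reals have definable Borel encodings as reals. The function $\mathrm{pair}$ is definable. So are the functions given by recursion on logs, including $\kappa$, $\mathrm{cfg}$ and $\mathrm{site}$. It remains to define $U$.

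There is a universal analytic set definable in $\mathcal R$, and a total function is Borel exactly when its graph is analytic [Kec95, 14.2, 14.12]. We can therefore quantify over Borel functions by quantifying over a real parameter.

The function $(j,s)\mapsto E_j(s)$ is the unique Borel solution of its defining equations. These equations are first-order statements about a candidate solution. Indeed, an integral is the measure of the region under a graph, which is the infimum of the total areas of its countable covers by rational rectangles. Hence $E$ is definable, and so is $U=\sup_jE_j$. ∎

## 6 Lower Bounds

### 6.1 Typing Rules

For $\ell>0$, the predicate $v\ge\ell$ is not admissible, so (Fix) cannot use it. We replace result predicates by pairs $\langle\ell,w\rangle$ of Borel $[0,\infty]$-valued functions of the real variables in scope. We call $w$ the *weight*.

Rules (If), (Var) and (App) are unchanged. So is function subtyping, with (L-Sub) in place of implication between result predicates. The other rules become the following.

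- **(L-Const)** If $\Gamma\models\ell\le\min([e],w)$, then $\Gamma\vdash[e]:\langle\ell,w\rangle$.
- **(L-Op)** From $M:\langle\ell_1,w_1\rangle$ and $N:\langle\ell_2,w_2\rangle$, derive $M\diamond N:\langle\ell_1\diamond\ell_2,\ w_1\diamond'w_2\rangle$. Here $\diamond'$ is $\max$ if $\diamond$ is $\min$, and is $\diamond$ otherwise.
- **(L-Unif)** From $\Gamma,y,0\le y\le1\vdash M:\langle\ell,w\rangle$, derive $\Gamma\vdash\int y.\,M:\langle\int_0^1\ell\,dy,\int_0^1w\,dy\rangle$.
- **(L-Sub)** Under $\Gamma$, the bound $\ell$ may be decreased and the weight $w$ increased.
- **(L-Fix)** Let $T=(\bar x\mid\varphi;\bar T)\to\langle\ell,w\rangle$, and let $0<\gamma<1$ be a constant. If $\Gamma,\bar x,\varphi\models\ell\le w$ and $\Gamma,f:T,\bar x,\varphi,\bar g:\bar T\vdash M:\langle\ell,\gamma w\rangle$, then $\Gamma\vdash\mathbf{fix}\,f(\bar x;\bar g).\,M:T$.

For a $\lambda$-abstraction, we also allow $\gamma=1$, with $f$ omitted from the context.

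**Theorem 6.1 (soundness).** *If a program $M$ satisfies $\bar x,\varphi\vdash M:\langle\ell,w\rangle$, then $\ell\le[\![M]\!]$ at every input satisfying $\varphi$ and $w<\infty$.*

*Proof.* For $t\in(0,1]$, write $v\Vdash_t\langle\ell,w\rangle$ if

$$\ell\le w\qquad\text{and}\qquad\ell\le(1-t)v+tw .$$

This property is preserved when $t$ increases. If $v\le w$, the right-hand side increases with $t$. If $v>w$, it is always at least $w$.

Write $F\Vdash_t(\bar x\mid\varphi;\bar T)\to\langle\ell,w\rangle$ if, for all $s\in[t,1]$, all $\bar r$ satisfying $\varphi$ and all $\bar H\Vdash_s\bar T$, we have $F(\bar r,\bar H)\Vdash_s\langle\ell,w\rangle$. This is also preserved when $t$ increases. Extend $\Vdash_t$ to environments, requiring the assumptions to hold as well.

We show by induction on derivations, for all $t$ at once, that in an environment $\Vdash_t\Gamma$ the value of a term is related to its type at index $t$. The rules for constants, conditionals, variables, applications and subtyping are immediate, as is the case $\gamma=1$ for $\lambda$-abstractions. Sums and integrals follow by linearity. For $\max$ and $\min$, use $\ell_i\le(1-t)v_i+t\max(w_1,w_2)$ for both $i$.

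For a product, we have $\ell_1\ell_2\le w_1w_2$. The second inequality is trivial if $\ell_1\ell_2=0$. Otherwise both weights are positive, and it is again trivial if one of them is infinite. In the remaining case, put $a_i=\min(v_i,w_i)$. Then $\ell_i\le(1-t)a_i+tw_i$, so

$$\ell_1\ell_2\le(1-t)a_1a_2+tw_1w_2-t(1-t)(w_1-a_1)(w_2-a_2)\le(1-t)v_1v_2+tw_1w_2 .$$

For (L-Fix), let $F$ be the value of the abstraction, and put $s_n=\max(t,\gamma^n)$. We show $F\Vdash_{s_n}T$ by induction on $n$. For $n=0$, this is the premise $\ell\le w$.

Assume it for $n$, and take $s\ge s_{n+1}$ and arguments related at index $s$. If $s\ge s_n$, we are done. Otherwise the arguments and the environment are also related at index $s_n$. Since $F$ is a fixed point, its result $v$ is the value of the body with $f\mapsto F$. The outer induction hypothesis at index $s_n$ gives

$$\ell\le(1-s_n)v+s_n\gamma w\le(1-s)v+sw,$$

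where we used $\gamma s_n\le s\le s_n$. For large $n$ we have $s_n=t$, so $F\Vdash_tT$.

A program has no function variables in its context. Hence $\ell\le(1-t)[\![M]\!]+tw$ for all $t\in(0,1]$. Let $t\to0$. ∎

**Example 6.2.** The running termination example of [KU24] is

$$\mathbf{fix}\,f(;k).\ \tfrac12k()+\tfrac12f\big(;\lambda().\,f(;\lambda().\,f(;k))\big),$$

applied to $\lambda().\,1$. Let $\xi=(\sqrt5-1)/2$, so that $(1+\xi^3)/2=\xi$ and $\xi<2/3$. Add ghost parameters $a,b$, and use the type

$$\big(a,b\mid0\le a\le b;\ ()\to\langle a,b\rangle\big)\to\langle\xi a,\tfrac23b\rangle .$$

From the innermost call outwards, pass $(a,b)$, $(\xi a,\frac23b)$ and $(\xi^2a,\frac49b)$. The body receives $\langle\xi a,\frac{35}{54}b\rangle$, so (L-Fix) applies with $\gamma=35/36$. The initial call with $a=b=1$ proves the exact lower bound $\xi$ on the termination probability. ∎

### 6.2 Completeness

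**Theorem 6.3.** *For every program $M_0$, there are bounded functions $\ell_N,w_N$ of the inputs, for $N\ge1$, such that $\ell_N\uparrow[\![M_0]\!]$ and the following hold.*

1. *For each $N$, some annotation with affine ghost arguments has the type $\langle\ell_N,w_N\rangle$. In particular, every strict lower bound at a given input is derivable with affine ghost arguments.*
2. *The annotation of Theorem 3.8 has the type $\langle\ell_N,w_N\rangle$ in a single derivation, with $N$ as an additional variable in the context. Its predicates are definable in $\mathcal R$ if the program's operators are.*

By (2), every true lower bound $\ell$ follows from one derivation and the inequality $\ell\le\sup_N\ell_N$. This includes almost-sure termination and infinite expected cost.

*Proof.* Define $E_j^*$ in the same way as $E_j$, with two changes: use $\diamond'$ in place of $\diamond$, and put $E_j^*(a,\theta)=2E_{j-1}^*(\mathrm{next}(a,\theta))$. By induction, $E_j^*$ is bounded and Borel, and $E_j\le E_j^*$. Put $\ell_N=E_N(s_0)$ and $w_N=E_N^*(s_0)$. By (4), $\ell_N\uparrow[\![M_0]\!]$.

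For (2), use the coding of Theorem 3.8. For (1), let $k$ be the largest number of samples in a log entry. Let $\kappa(\omega)$ consist of $\mathrm{num}(\omega)$ and the last $Nk$ samples of $\omega$, padded with zeros. Record the valid logs of length at most $N$. This is a coding. Its updates are affine, since they only shift the stored samples and update $\mathrm{num}$.

Label a position $(\omega,P,\bar r)$ with configuration $s$ by

$$\big\langle E_{N-|\omega|}(s),\ E^*_{N-|\omega|}(s)\big\rangle .$$

These labels have the following counterparts of (C1) and (C2).

- At a constant, the label is allowed by (L-Const). At an operator or integral, it is the pair computed by the rule. At a conditional, it is the label of the selected branch.
- At an application with label $\langle\ell,w\rangle$, we have $\ell\le w$. If the extended log is recorded, the body it enters has the label $\langle\ell,w/2\rangle$. Otherwise $|\omega|=N$, and the label is $\langle0,0\rangle$.

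Now repeat the proof of Lemma 5.3 with these labels, using $\langle0,0\rangle$ in place of $\infty$. The definitions of types and contexts, statements (3) and (H), and the application case carry over unchanged.

When the current ghost is good, the first property handles constants, operators, conditionals and integrals. The second gives the premises of (L-Fix) with $\gamma=1/2$. When it is not good, all labels are $\langle0,0\rangle$. This pair is allowed for every constant, is preserved by (L-Op) and (L-Unif), and satisfies the premises of (L-Fix). We obtain $M_0^\kappa:\langle\ell_N,w_N\rangle$.

In case (2), the coding is independent of $N$ and the labelling is Borel in $N$, so $N$ can be a variable. Definability of $E^*$ follows as in Section 5.5. ∎

## 7 Related Work

### 7.1 Relative Completeness

The closest result is that of Unno, Terauchi and Kobayashi [UTK13], which builds on Hoare logics for higher-order procedures such as [DJ83]. Our types $T(c)$ follow their idea of describing a function by first-order data, and our configurations are a defunctionalisation [Rey72]. They pass encodings of closures. We pass logs, which gives affine updates for discrete programs and isolates the storage of samples as the exact requirement in general.

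Batz et al. [BKKM21] give an expressive assertion language for discrete imperative probabilistic programs. Logics with higher-order assertions, such as EHOL [ABD21] and Eris [A+24], can refer to functions directly. Theorem 3.7 does not apply to them.

### 7.2 Incompleteness

Clarke [Cla79] proved that certain procedural languages have no complete Hoare logic, by a computability argument. Our obstruction is geometric and persists with arbitrary predicates. The mixing lemma is a form of the rectangle argument from communication complexity [Yao79]. Abelson [Abe80] used ranks of derivatives to bound the communication of smooth protocols. We know of no earlier use of these ideas to prove incompleteness for refinement types with ghost parameters.

### 7.3 Lower Bounds

Rules for first-order programs use uniform integrability [HKGK20], guard strengthening [F+23] or discounting [UHH17]. Kura, Unno and Tsukada [KUT26] use ranking supermartingales for first-order affine equation systems. The contracting weight in (L-Fix) is closest to these last two approaches. Complete rules for almost-sure termination are known for countable state spaces [MS25] and general Markov processes [LMSS26].

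For higher-order programs with continuous sampling, Kenyon-Roberts and Ong [KO21] use ranking functions on terms, and Beutner and Ong [BO21] approximate termination probabilities from below. Our rule is compositional, uses first-order predicates, and covers non-linear terms of all orders. Its soundness proof combines step indexing [AM01] with convexity, which is also used for lower bounds on polynomial systems [EGK10]. Its completeness proof uses the familiar approximation of a least fixed point by finite unfoldings.

## 8 Conclusions and Future Work

Ghost parameters make refinement types complete for probabilistic programs exactly when they can store samples without loss. Discrete programs need only affine ghost arguments. With continuous sampling, no finite number of piecewise analytic ghost parameters suffices for upper bounds, although affine ones suffice for strict lower bounds.

Our completeness theorems concern programs with real inputs, and they are relative to an oracle. They do not provide an inference algorithm, and they do not cover arbitrary specifications of open higher-order terms. For implementations, the proofs suggest ghost parameters of list type, which can store logs directly. It would be useful to know how well constraint solvers for algebraic data types can find the resulting invariants.
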